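\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\MM{\mathbb{M}}
\def\PP{\mathbb{P}}
\def\XX{\mathbb{X}}
\def\LL{\mathcal{L}}
\def\e{\epsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Multiperiodic equations with incommensurable factors]{Non-stationary directed polymers and multiperiodic equations with incommensurable scaling factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_1,\dots,\rho_d>1$ be real numbers and let $F$ solve
$$F(x)=f_1(x/\rho_1)F(x/\rho_1)+\dots+f_d(x/\rho_d)F(x/\rho_d).$$
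Strichartz's conjecture predicts that $n^{-1}\log|F(\beta^nx)|$ converges almost everywhere to a constant. We prove it for all scaling factors, with no arithmetic condition, when the $f_j$ are almost periodic and bounded below by a positive constant, or are nonnegative trigonometric polynomials. For Diophantine scaling factors we also prove it for almost every choice of complex periodic $f_j$. The constant is given by the free energy of a directed polymer. The method also yields square root cancellation, at most frequencies, in the Fourier transform of every self-similar measure with positive ratios and no exact overlaps.
\end{abstract}

\maketitle

\section{Introduction}

Kingman's theorem \cite{Ki} gives the growth rate of a sum over directed lattice paths whose weights form a stationary random field (see \cite{RS}). We study sums of this kind in which all the weights are read off one real number $x$. Fix $\rho_1,\dots,\rho_d>1$ and bounded functions $f_1,\dots,f_d$ on $\RR$. For $k\in\NN^d$, where $\NN=\{0,1,\dots\}$, write $\rho^k=\prod\rho_j^{k_j}$ and $|k|=\sum k_j$. A word $w=w_1\cdots w_n$ on $\{1,\dots,d\}$ describes a directed path from $0$ to $k(w)=e_{w_1}+\dots+e_{w_n}$. Put
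$$
f_w(x)=\prod_{i=1}^n f_{w_i}\Big(\frac{x}{\rho_{w_1}\cdots\rho_{w_i}}\Big),
\qquad Z_k(x)=\sum_{k(w)=k}f_w(x),\qquad Z_0=1 .
$$
Thus $Z_k$ is the partition function of a directed polymer. Its environment is not stationary under Lebesgue measure, and the $n^d$ sites of a box of side $n$ share only $O(n)$ relevant digits of $x$.

These sums arise when one iterates the \emph{multiperiodic equation}
\begin{equation}\label{eq}
F(x)=f_1\Big(\frac x{\rho_1}\Big)F\Big(\frac x{\rho_1}\Big)+\dots+f_d\Big(\frac x{\rho_d}\Big)F\Big(\frac x{\rho_d}\Big),
\end{equation}
with \emph{scaling factors} $\rho_j$ and \emph{determining functions} $f_j$. Fourier transforms of self-similar measures satisfy such equations. Throughout, a \emph{solution} is a continuous solution with $F(0)=1$. Its existence is discussed in Section~\ref{s:exist}.

Strichartz's conjecture comes from the experiments of Janardhan, Rosenblum and Strichartz \cite[Conjecture 4.1]{JRS}. In the form studied by Fan, Saussol and Schmeling \cite{FSS}, it says that $n^{-1}\log|F(\beta^nx)|$ converges to a constant for almost every $x$. For $d=1$ the solution is an infinite product; see Fan and Lau \cite{FL}. In \cite{FSS} the conjecture is proved when $\rho_j=\beta^j$, $\beta$ is a Pisot number, and the $f_j$ are periodic and positive. A version for complex $f_j$ is obtained there under a bunching condition. The proofs turn \eqref{eq} into a product of $d\times d$ matrices. Similar products, over one non-Pisot factor, have since been used in the spectral theory of substitutions \cite{BGM,BS}.

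No reduction to finite matrices is available for incommensurable factors. That case is singled out in \cite{FSS} as much harder, and we know of no later treatment of it. It is the subject of this paper.

We write u.a.p.\ for uniformly almost periodic in the sense of Bohr, and $\MM f=\lim_{T\to\infty}T^{-1}\int_0^Tf$. Trigonometric polynomials may have arbitrary real frequencies. Let $\PP_T$ be normalized Lebesgue measure on $[0,T]$. A family of sets $E_T$ is \emph{negligible} if $\PP_T(E_T)\le T^{-\delta}$ for some $\delta>0$ and all large $T$. We call $f$ \emph{admissible} if $f=g|Q|$, where $g$ is u.a.p., $\inf g>0$, and $Q$ is a nonzero trigonometric polynomial.

\medskip
\noindent{\bf Theorem A.} {\it Let $\rho_1,\dots,\rho_d>1$ be any real numbers, let $f_1,\dots,f_d$ be admissible, and let $F$ be a solution of \eqref{eq}. Then $F\ge0$, the number
\begin{equation}\label{L}
\LL=\sup_{k\in\NN^d\setminus\{0\}}\frac{\MM\log Z_k}{\log\rho^k}
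\end{equation}
is well defined and finite, and for every $\beta>1$
\begin{equation}\label{conj}
\lim_{n\to\infty}\frac1n\log|F(\beta^nx)|=\LL\log\beta\qquad\text{for a.e. }x>0 .
\end{equation}
Moreover, for every $\e>0$ the sets $\{x:|\log F(x)-\LL\log T|>\e\log T\}$ have $\PP_T$-measure at most $\exp(-\delta(\log T)^{1/3})$, for some $\delta>0$ and all large $T$. They are negligible if $\inf f_j>0$ for all $j$.}
\medskip

This removes commensurability, the Pisot condition and periodicity from \cite[Theorem B]{FSS}, and it allows zeros. Example~\ref{ex:beta} computes $\LL$ in closed form for an incommensurable family.

For complex $f_j$ the paths can cancel each other. We show that typically they do not. Call $\rho$ \emph{Diophantine} if there is $A>0$ such that
\begin{itemize}
\item[(D1)] $|\rho^k-1|\ge A^{-1}\|k\|^{-A}$ for all $k\in\ZZ^d\setminus\{0\}$;
\item[(D2)] for every $r\ge1$ and every integer polynomial $P$ of degree at most $r$ and length at most $e^r$, the number $|P(1/\rho_1,\dots,1/\rho_d)|$ is zero or at least $\exp(-Ar^A)$.
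\end{itemize}
The length is the sum of the moduli of the coefficients. Multiplicatively independent algebraic numbers, such as $(2,3)$, are Diophantine by Baker's theorem \cite[Theorem 3.1]{Ba} and Liouville's inequality. So is Lebesgue almost every $\rho$, by the usual Borel--Cantelli argument.

\medskip
\noindent{\bf Theorem B.} {\it Let $\rho$ be Diophantine. Let $f_1^0,\dots,f_d^0$ be complex $1$-periodic Lipschitz functions with $f_j^0(0)>0$ and $\sum f_j^0(0)=1$. Fix $t>0$ and $\alpha>2$, and put
$$f_j(x)=f_j^0(x)+t\sum_{m\ne0}|m|^{-\alpha}\gamma_{j,m}(e^{2\pi imx}-1),$$
where the $\gamma_{j,m}$ are independent standard complex Gaussian variables. Almost surely there is a real number $\LL$, depending on $(f_j)$, such that the solution of \eqref{eq} satisfies \eqref{conj} for every $\beta>1$.}
\medskip

An upper bound holds for every choice of scaling factors and of complex trigonometric polynomials.

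\medskip
\noindent{\bf Theorem C.} {\it Let $\rho_1,\dots,\rho_d>1$ be any real numbers, let the $f_j$ be complex trigonometric polynomials, and let $F$ be a solution of \eqref{eq}. If $\sum_k(\rho^k)^{-2s}\,\MM|Z_k|^2<\infty$, then $|F|\le T^{s+\e}$ outside negligible sets, for every $\e>0$.

In particular, let $\mu$ be the self-similar measure defined by maps $\psi_j(y)=r_jy+a_j$, $0<r_j<1$, and positive probabilities $p_j$. Suppose that distinct words give distinct compositions of the $\psi_j$. Define $\Delta$ by $\sum p_j^2r_j^{-\Delta}=1$. Then for every $\e>0$
$$|\widehat\mu(x)|\le T^{-\Delta/2+\e}\quad\text{on }[0,T],\text{ outside negligible sets.}$$}

Under the open set condition the last bound follows from the mean square asymptotics of \cite{St,LW}. Under exponential separation, with $\Delta\le1$, it follows from \cite{Sh}. Here no separation is needed and $\Delta$ may exceed $1$. Tsujii \cite{Ts} obtains a small decay exponent outside a much thinner set. We do not prove \eqref{conj} for every oscillating system. In particular it remains open for the Fourier transform of a general self-similar measure with incommensurable ratios.

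The main difficulty in Theorem A is the upper bound. A path can seek out exceptional sites, so equidistribution along each fixed path is not enough. Without a Diophantine condition, distant parts of the environment may also be strongly dependent. We show that such dependence can occur only at polynomially many distances, however large they are. This suffices to transfer exponential estimates from a stationary model to the line. In the stationary model we obtain those estimates by moving the $\rho_j$ to nearby complex conjugates.

Several tools are borrowed. We use Riesz products \cite{Zy}, the counting argument for greedy lattice animals \cite{CGGK}, and the block method of first passage percolation \cite{GK}. Lemma~\ref{king} is an almost superadditive ergodic theorem in the spirit of \cite{De}. Varying one weight through a random perturbation of the function is familiar from deterministic Anderson localization \cite{Ch}.

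Section~\ref{s:chain} contains the transfer to the line, and Section~\ref{s:stat} treats the stationary model. Theorem A is proved in Section~\ref{s:pos}, and Theorems B and C in Section~\ref{s:complex}.

\section{Rare events along chains}\label{s:chain}

\subsection{Chains and blocks}

Put $\ell(k)=\log\rho^k$ and $\kappa=\min(1,\log\rho_1,\dots,\log\rho_d)$, so that $\ell(k)\ge\kappa|k|$. The positive constants $c,C$ may change from line to line.

A \emph{chain} is a finite subset of $\NN^d$ which is totally ordered by the coordinatewise order. A chain with $m$ points in $\{|k|\le n\}$ is determined by its increments, which form a vector in $\NN^{dm}$ with sum at most $n$. The number of such chains is therefore at most
\begin{equation}\label{count}
\binom{\lfloor n\rfloor+dm}{dm}\le\big(e(1+n/m)\big)^{dm}.
\end{equation}

Choose $B\ge1$ with $\sum_j\sup|f_j|\le e^B$, and put
$$H_r(x)=\log\max_{|a|\le r}|Z_a(x)|,\qquad 0\le H_r\le Br .$$
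For $r\le|k|$ we have $Z_k(x)=\sum_{a\le k,\,|a|=r}Z_a(x)Z_{k-a}(x/\rho^a)$, a sum of at most $(r+1)^d$ terms. Iterate this, keeping the largest term each time. With $u=\lceil|k|/r\rceil$, we find a chain $k_0<\dots<k_{u-1}\le k$ with $|k_i|=ir$ such that
\begin{equation}\label{block}
\log|Z_k(x)|\le\sum_{i<u}H_r(x/\rho^{k_i})+ud\log(r+1).
\end{equation}

\subsection{Lacunary products}

\begin{lemma}\label{riesz}
Let $b\ge0$ be a trigonometric polynomial and let $t_1,\dots,t_m>0$. Suppose that for all nonzero frequencies $\sigma,\sigma'$ of $b$ and all $i\ne i'$,
$$|\sigma|/t_i\ge2/T,\qquad\big|\log(|\sigma|/t_i)-\log(|\sigma'|/t_{i'})\big|\ge2 .$$
Then $\int\prod_ib(x/t_i)\,d\PP_T\le7(\MM b)^m$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $K_T(x)=\frac1{2\pi T}\big(\frac{\sin(x/2T)}{x/2T}\big)^2$ has integral $1$ and is at least $1/(7T)$ on $[0,T]$. Its Fourier transform vanishes outside $(-1/T,1/T)$. Expand the product. If the $\sigma_i$ are not all zero, then $|\sum\sigma_i/t_i|\ge\frac12\max|\sigma_i|/t_i\ge1/T$. Hence $\int\prod_ib(x/t_i)K_T(x)\,dx=(\MM b)^m$.
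\end{proof}

\begin{lemma}\label{lac}
Let $E\ge2$ and let $p$ be a real trigonometric polynomial with $\MM p=0$ and $|p|\le E$, whose frequencies satisfy $|\log|\sigma||\le E$. If $\log\beta\ge\kappa$, $\beta^m\le T$ and $0<\e\le1$, then
$$\PP_T\Big(\sum_{i<m}p(x/\beta^i)<-\e\log T-CE^2\Big)\le CE\exp(-c\e^2E^{-4}\log T),$$
where $c$ and $C$ depend only on $\kappa$.
\end{lemma}

\begin{proof}
Let $J=\lceil(2E+2)/\kappa\rceil$. Discard the last $J$ indices, at a cost of at most $JE$, and split the others into residue classes $I$ modulo $J$. Put $\xi=\e\kappa/(2JE^2)$. Lemma~\ref{riesz} applies to $b=1-\xi p$ and the numbers $\beta^i$, $i\in I$. Since $e^{-y}\le(1-y)e^{y^2}$ for $|y|\le\frac12$, we get
$$\int\exp\Big(-\xi\sum_{i\in I}p(x/\beta^i)\Big)d\PP_T\le7\exp(\xi^2E^2\kappa^{-1}\log T).$$
Apply Markov's inequality with threshold $-\e J^{-1}\log T$ to each class.
\end{proof}

\subsection{Windows of frequencies}

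Let $N\ge1$ and $D\ge3$. A trigonometric polynomial has \emph{type} $(N,D)$ if, for some $\omega\in\RR^N$, all its frequencies have the form $h\cdot\omega$ with $h\in\ZZ^N\cap[-D,D]^N$. These frequencies can be arbitrarily small, but they have few orders of magnitude.

\begin{lemma}\label{window}
The numbers $\log|\sigma|$, where $\sigma$ is a nonzero frequency of a polynomial of type $(N,D)$, lie in at most $N$ intervals of length $W=2N^2\log D$.
\end{lemma}

\begin{proof}
Choose $h_1,\dots,h_N$ successively in $\ZZ^N\cap[-D,D]^N$, so that $h_i$ minimizes $|h\cdot\omega|$ outside the span of $h_1,\dots,h_{i-1}$. The numbers $\mu_i=|h_i\cdot\omega|$ are nondecreasing. Given $h$ with $h\cdot\omega\ne0$, let $i$ be least such that $h$ lies in the span of $h_1,\dots,h_i$. By Cramer's rule the coordinates of $h$ in this basis are at most $N!D^N$ in modulus. Hence $\mu_i\le|h\cdot\omega|\le N\cdot N!D^N\mu_i\le e^W\mu_i$.
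\end{proof}

The smallness condition in the next theorem does not involve $\omega$, or any arithmetic property of $\rho$.

\begin{theorem}\label{chain}
There is $C_0=C_0(d,\kappa)$ with the following property. Let $b\ge0$ have type $(N,D)$, let $0<\theta\le\frac12$, and suppose that
$$\MM b\le\Big(\frac{\theta}{N\log D}\Big)^{C_0}.$$
Then, for $x$ outside negligible sets, every chain in $\{k:\rho^k\le T\}$ contains at most $\theta\log T$ points $k$ with $b(x/\rho^k)\ge1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of left endpoints of the intervals of Lemma~\ref{window}. Say that $k$ and $k'$ \emph{conflict} if
$$|\ell(k)-\ell(k')-(\gamma-\gamma')|\le W+2\quad\text{for some }\gamma,\gamma'\in\Gamma .$$
The values of $\ell$ on a chain are $\kappa$-separated. So a point of a chain conflicts with at most $J=N^2(1+(2W+4)/\kappa)$ of its points, itself included.

Suppose that a chain contains more than $\theta\log T$ points with $b(x/\rho^k)\ge1$. Discard those for which $|\sigma|/\rho^k<2/T$ for some nonzero frequency $\sigma$. Their number is bounded independently of $T$. For large $T$, a greedy choice among the remaining points gives $m=\lceil\theta\log T/(2J)\rceil$ points, no two of which conflict.

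For a fixed chain of $m$ such points, Lemma~\ref{riesz} shows that $b(x/\rho^k)\ge1$ holds at all of them with probability at most $7(\MM b)^m$. By \eqref{count}, with $n=\kappa^{-1}\log T$, the total probability is at most
$$7\Big[\Big(e\Big(1+\frac{2J}{\kappa\theta}\Big)\Big)^d\,\MM b\Big]^m .$$
Now $J\le CN^4\log D$ and $\theta^{-1}N\log D\ge2$. So the bracket is at most $1/e$ if $C_0$ is large. Finally, $7e^{-m}\le7T^{-\theta/(2J)}$.
\end{proof}

\begin{corollary}\label{transfer}
Let $\e,c,A>0$. Suppose that for every large $r$ there is a polynomial $b_r\ge0$ of type $(N,D)$, with $N\le r^A$ and $\log D\le r^A$, such that $\MM b_r\le e^{-cr}$ and $b_r\ge1$ on $\{H_r>\e r\}$. Then, outside negligible sets,
$$\max_{\rho^k\le T}|Z_k(x)|\le T^{2\e/\kappa}.$$
\end{corollary}

\begin{proof}
For large $r$, Theorem~\ref{chain} applies to $b_r$ with $\theta=r^{-2}$. Outside negligible sets, at most $r^{-2}\log T$ terms of the sum in \eqref{block} exceed $\e r$, and each is at most $Br$. As $u\le1+\log T/(\kappa r)$, we obtain
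$$\log|Z_k(x)|\le\Big(\frac\e\kappa+\frac Br+\frac{d\log(r+1)}{\kappa r}\Big)\log T+O_r(1).$$
It remains to fix $r$ large enough.
\end{proof}

\section{When the environment is stationary}\label{s:stat}

In this section $f_j(x)=\Phi_j(\omega_1x,\dots,\omega_\nu x)$, where the $\Phi_j$ are complex Lipschitz functions without zeros on $(\RR/2\pi\ZZ)^\nu$. We choose $B\ge1$ so that $|\Phi_j|\ge e^{-B}$ and $\sum_j\sup|\Phi_j|\le e^B$. The scaling factors are arbitrary.

Let $\XX$ be the compact dual of the countable subgroup of $\RR$ generated by the $\omega_i\rho^k$, $k\in\ZZ^d$. Let $\PP$ be its Haar measure. The $Z_k$ extend to continuous functions on $\XX$, and the mean $\MM$ becomes integration against $\PP$. Division by $\rho^k$ extends to an automorphism $\tau^k$ of $\XX$. For $k\in\NN^d\setminus\{0\}$ this automorphism is ergodic, because multiplication by $\rho^k>1$ has no finite nonzero orbit.

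\subsection{A Kingman type lemma}

We assume the following condition, which says that paths do not cancel too much.
\begin{itemize}
\item[(N)] For all large $n$, outside a subset of $\XX$ of measure $1/n$,
$$|Z_{a+b}\circ\tau^c|\ge e^{-\log^3n}\,|Z_a\circ\tau^c|\,|Z_b\circ\tau^{c+a}|$$
for all $a,b,c\in\NN^d$ with $|a+b+c|\le n$.
\end{itemize}
Positive $f_j$ satisfy this inequality everywhere, with no exponential factor. Put $Y_k=\max(\log|Z_k|,-B|k|)$. Only one path leads to $me_j$, so $|Z_{me_j}|\ge e^{-Bm}$. Cutting $k$ into $d$ such segments, we get, outside the exceptional set in (N),
\begin{equation}\label{low}
\log|Z_k\circ\tau^c|\ge Y_k\circ\tau^c-d\log^3n\qquad(|k+c|\le n).
\end{equation}

\begin{lemma}\label{king}
For each $a\ne0$ there is a constant $\lambda(a)$ such that $q^{-1}Y_{qa}\to\lambda(a)$ in $L^1(\PP)$ as $q\to\infty$ through powers of $2$. Also $q^{-1}\log|Z_{qa}|\to\lambda(a)$ in probability.
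\end{lemma}

\begin{proof}
The functions $X_j=2^{-j}Y_{2^ja}$ are bounded by $B|a|$. By (N) and \eqref{low}, with $n=2^{j+1}|a|$,
$$X_{j+1}\ge\tfrac12\big(X_j+X_j\circ\tau^{2^ja}\big)-R_j,\qquad R_j\ge0,\quad\sum_j\int R_j\,d\PP<\infty .$$
Hence $\int X_j\,d\PP$ has a limit $\lambda(a)$. Iterate the inequality. For $j>i$, the function $X_j$ dominates a Birkhoff average of $X_i$ for $\tau^{2^ia}$, of length $2^{j-i}$, up to an error of integral at most $\sum_{l\ge i}\int R_l\,d\PP$. Let $j\to\infty$ and then $i\to\infty$. The ergodic theorem gives $\int(\lambda(a)-X_j)^+d\PP\to0$. Since $\int X_j\,d\PP\to\lambda(a)$, convergence in $L^1$ follows. The last assertion follows from \eqref{low}.
\end{proof}

Define the finite number
\begin{equation}\label{L2}
\LL=\sup_{a\ne0}\lambda(a)/\ell(a).
\end{equation}
For positive $f_j$ this agrees with \eqref{L}, since then $Y_k=\log Z_k$ and $\MM\log Z_{qa}\ge q\,\MM\log Z_a$. Replacing $f_j$ by $\rho_j^{-\LL}f_j$ divides $Z_k$ by $(\rho^k)^{\LL}$, preserves (N), and reduces us to the case $\LL=0$. Put
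$$H_r^*=\max_{|c|\le r}H_r\circ\tau^c .$$

\begin{lemma}\label{weak}
If $\LL=0$, then $H_r^*/r\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $m\ge d$, and let $q$ be the power of $2$ in $[r/m,2r/m)$. Given $|c|,|k|\le r$, define $c'=q\lfloor c/q\rfloor$ and $c'+qa=q\lceil(c+k)/q\rceil$, coordinatewise. The pair $(c'/q,a)$ ranges over a finite set depending only on $m$ and $d$. Cut the passage from $c'$ to $c'+qa$ at $c$ and at $c+k$. The two end pieces have at most $dq$ steps each. By (N) and \eqref{low} with $n=4r$, with probability at least $1-1/n$ we have, for all $c$ and $k$,
$$\log|Z_k\circ\tau^c|\le\log|Z_{qa}\circ\tau^{c'}|+2Bdq+(2d+2)\log^3n .$$
Since $\lambda(a)\le0$, Lemma~\ref{king} and stationarity give $\PP(H_r^*>5Bdr/m)\to0$. The integer $m$ is arbitrary.
\end{proof}

\subsection{Independence of distant blocks}

Let $\Sigma_r$ be the set of numbers
$$\sum_{i\le\nu}\ \sum_{|k|\le2r}h_{i,k}\,\omega_i\rho^{-k},\qquad h_{i,k}\in\ZZ,\quad|h_{i,k}|\le e^{4Br}.$$

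\begin{lemma}\label{major}
For $\e>0$ and large $r$, there is a trigonometric polynomial $b_r$, with frequencies in $\Sigma_r$, such that on $\XX$
$$1_{\{H_r^*>2\e r\}}\le b_r\le1_{\{H_r^*>\e r\}}+2e^{-r}.$$
\end{lemma}

\begin{proof}
The function $H_r^*$ is expressed through $N\le\nu(2r+1)^d$ angles $\omega_ix/\rho^k$. Regard these as free variables on an $N$-torus, with the maximum metric. Each $Z_a$ with $|a|\le r$ has Lipschitz constant at most $Cre^{Br}$, and $\max_{|a|\le r}|Z_a|\ge1$. So $\chi=\min(1,(H_r^*-\e r)^+)$ has Lipschitz constant at most $e^{2Br}$. Its Fej\'er mean of degree $D=\lfloor e^{4Br}\rfloor$ in each variable differs from it by at most $CNe^{2Br}D^{-1}\log D\le e^{-r}$. Add $e^{-r}$ to this mean.
\end{proof}

The elements of $\Sigma_r$ need not be large. We show that each nonzero one has a nearby conjugate which is only exponentially small. The argument is the usual norm proof of Liouville's inequality, carried out in a finitely generated field.

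\begin{lemma}\label{liouville}
Let $z_1,\dots,z_s\in\RR$, $K=\QQ(z_1,\dots,z_s)$ and $\eta>0$. There is $C$ with the following property. Let $r\ge1$ be an integer and let $P$ be an integer polynomial of degree at most $r$ and length at most $e^r$, with $P(z)\ne0$. Then there is a field embedding $\varphi:K\to\CC$ such that
$$|\varphi(z_i)-z_i|\le\eta\quad(1\le i\le s),\qquad|\varphi(P(z))|\ge e^{-Cr}.$$
\end{lemma}

\begin{proof}
Write $K=\QQ(t)(y)$, where $t$ is a transcendence basis and $y$ has degree $n$ over $\QQ(t)$. Let $A_i$ be the matrix of multiplication by $z_i$ in the basis $1,y,\dots,y^{n-1}$. Let $q\in\ZZ[t]$ be a common denominator of the entries of the $A_i$ and of the coefficients of the minimal polynomial of $y$. We regard elements of $\QQ(t)$ as rational functions.

The root $y$ is simple. So it extends to a continuous root $y(t')$ on a closed complex polydisc $U$ centered at $t$, of radius $\gamma\le1$, on which $q$ does not vanish. If $t'\in U$ has algebraically independent coordinates, then $t\mapsto t'$, $y\mapsto y(t')$ defines an embedding $\varphi$. Such points are dense in $U$. If $\gamma$ is small, all these embeddings satisfy $|\varphi(z_i)-z_i|\le\eta$.

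The polynomial $R=q^{nr}\det P(A_1,\dots,A_s)$ is a nonzero element of $\ZZ[t]$ of degree at most $Cr$. Its terms of top degree are unchanged by translation. So one of its Taylor coefficients of order $\deg R$ at the center of $U$ is a nonzero integer. Cauchy's estimate gives $\max_U|R|\ge\gamma^{\deg R}$. We can therefore choose $t'$ as above with $|\det P(A(t'))|\ge e^{-Cr}$. If $K$ is algebraic, then $R$ is a nonzero integer and the same bound holds.

Now $\varphi(P(z))$ is an eigenvalue of $P(A(t'))$, with left eigenvector $(\varphi(y^i))_{i<n}$. All $n$ eigenvalues have modulus at most $e^{Cr}$. The lemma follows, with a larger $C$.
\end{proof}

\begin{lemma}\label{indep}
There is $C_1$ such that the following holds for all large $r$. If $b$ has frequencies in $\Sigma_r$ and $k_1<\dots<k_m$ is a chain with $|k_{i+1}-k_i|\ge C_1r$, then $\int\prod_ib\circ\tau^{k_i}\,d\PP=(\MM b)^m$.
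\end{lemma}

\begin{proof}
It suffices to show that $\sum\sigma_i\rho^{-k_i}\ne0$ if the $\sigma_i\in\Sigma_r$ are not all zero. We may assume that $\sigma_1\ne0$ and $k_1=0$. Let $z$ consist of the $1/\rho_j$ and the $\omega_i$, and choose $\eta$ so that $\vartheta=\eta+\max_j1/\rho_j<1$. Each $\sigma_i$ is the value at $z$ of an integer polynomial of degree at most $2r+1$ and length at most $e^{5Br}$. Lemma~\ref{liouville} gives $\varphi$ with $|\varphi(\sigma_1)|\ge e^{-Cr}$, $|\varphi(1/\rho_j)|\le\vartheta$ and $|\varphi(\sigma_i)|\le e^{6Br}$. Then
$$\Big|\varphi\Big(\sum_{i\ge2}\sigma_i\rho^{-k_i}\Big)\Big|\le e^{6Br}\sum_{i\ge1}\vartheta^{iC_1r}<e^{-Cr}$$
if $C_1$ is large. So the whole sum is not zero.
\end{proof}

\subsection{Exponential deviations and return to the line}

\begin{theorem}\label{upper}
Assume {\rm(N)}. For every $\e>0$, outside negligible sets,
$$|Z_k(x)|\le(\rho^k)^{\LL}\,T^\e\qquad\text{for all $k$ with }\rho^k\le T .$$
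\end{theorem}

\begin{proof}
We may assume that $\LL=0$. We first show that for each $\e\in(0,1)$ there is $c>0$ such that
\begin{equation}\label{expo}
\PP\big(H_n>(B+4)\e n\big)\le e^{-cn}\qquad\text{for large }n .
\end{equation}
Let $r=ds$, where $s$ is a large integer with $d\log(r+1)\le\e r$. Let $b=b_r$ be given by Lemma~\ref{major}. By Lemma~\ref{weak}, $\MM b\to0$ as $s\to\infty$. Put $\bar k=s\lfloor k/s\rfloor$, and call $k$ \emph{bad} if $b\circ\tau^{\bar k}\ge1$. Since $|k-\bar k|\le r$, a point which is not bad satisfies $H_r\circ\tau^k\le2\e r$.

Let $u=\lceil n/r\rceil$. Suppose that every chain $(k_i)$ with $|k_i|=ir$, $i<u$, has at most $\e u$ bad points. Then \eqref{block} gives $H_n\le(B+3)\e ru\le(B+4)\e n$ for large $n$.

Otherwise, take a chain with more bad points and keep every $J$th of them, where $J=\lceil C_1\rceil+1$. We obtain $m=\lceil\e u/J\rceil$ bad points whose corners $\bar k$ form a chain with increments of size at least $C_1r$. The points $\bar k/s$ lie in $\{|k|\le du\}$. By \eqref{count} and Lemma~\ref{indep}, this event has probability at most
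$$\big[(e(1+dJ/\e))^d\,\MM b\big]^m .$$
The factor in front of $\MM b$ does not depend on $s$. So we can fix $s$ such that the bracket is at most $1/e$. This proves \eqref{expo}.

Now fix any $\e>0$ and let $r\to\infty$. By \eqref{expo}, the polynomials of Lemma~\ref{major} satisfy
$$\MM b_r\le(r+1)^d\,\PP(H_r>\e r)+2e^{-r}\le e^{-cr}.$$
They have type $(\nu(2r+1)^d,e^{4Br})$, and $b_r\ge1$ where $H_r>2\e r$. Corollary~\ref{transfer} completes the proof.
\end{proof}

\section{Multiperiodic functions}

\subsection{Existence and expansion of the solution}\label{s:exist}

The following fact is elementary. For commensurable factors it is \cite[Theorem A]{FSS}.

\begin{proposition}\label{exist}
If the $f_j$ are Lipschitz, $f_j(0)\ge0$ and $\sum f_j(0)=1$, then \eqref{eq} has a unique solution, namely $F=\lim_n\sum_{|w|=n}f_w$.
\end{proposition}

\begin{proof}
We have $\sum_{|w|=n}|f_w(x)|\le\prod_{i\ge0}(1+C|x|e^{-\kappa i})$. So on compact sets the sums for $n$ and $n+1$ differ by $O(e^{-\kappa n})$, and the limit is a solution. Conversely, any solution equals $\sum_{|w|=n}f_w(x)F(x/\rho^{k(w)})$, which has the same limit.
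\end{proof}

For $T>1$, let $\mathcal W_T$ be the set of words $w$ with $\rho^{k(w)}\ge T$ which have no proper prefix with this property. Put $S_T=\sum_{w\in\mathcal W_T}f_w$. Iterating \eqref{eq} gives
\begin{equation}\label{stop}
F(x)=\sum_{w\in\mathcal W_T}f_w(x)F(x/\rho^{k(w)}).
\end{equation}
Let $\rho_*=\max\rho_j$. Group the words according to their last letter and the endpoint of the preceding prefix. Since $F$ is bounded on $[0,1]$, we get
\begin{equation}\label{up}
|F(x)|,\ |S_T(x)|\le C(\log T)^d\max_{T/\rho_*\le\rho^k<T}|Z_k(x)|\qquad(0\le x\le T,\ T\ge2).
\end{equation}

\subsection{Asymptotic behavior: nonnegative determining functions}\label{s:pos}

\begin{proposition}\label{positive}
Let the $f_j$ be u.a.p.\ with $\inf f_j>0$, and define $\LL$ by \eqref{L}. For every $\e>0$, the sets $\{|\log S_T-\LL\log T|>\e\log T\}$ are negligible.
\end{proposition}

\begin{proof}
A uniform change of size $\eta$ in the $\log f_j$ changes $\log S_T$ by at most $\eta(1+\kappa^{-1}\log T)$, and $\LL$ by at most $\eta/\kappa$. So we may assume that the $\log f_j$ are trigonometric polynomials. The upper bound then follows from Theorem~\ref{upper} and \eqref{up}.

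For the lower bound, choose $a$ with $\MM\log Z_a\ge(\LL-\e)\ell(a)$. Put $\beta=\rho^a$ and let $m$ be the largest integer with $\beta^m<T$. Any concatenation of $m$ words with endpoint $a$ extends to a word of $\mathcal W_T$ by a bounded number of letters. Hence
$$S_T(x)\ge c\prod_{i<m}Z_a(x/\beta^i).$$
Choose a real trigonometric polynomial $p$ with $\MM p=0$ and $\log Z_a\ge p+(\LL-2\e)\ell(a)$. Lemma~\ref{lac} gives $\log S_T\ge(\LL-3\e)\log T-O(1)$ outside negligible sets.
\end{proof}

The next lemma shows that no path loses much at the zeros of the $f_j$.

\begin{lemma}\label{zeros}
Let $Q$ be a nonzero trigonometric polynomial. For $n,T\ge1$ and $L\in\NN$, put
$$R_L(x)=\max_{\mathcal C}\sum_{k\in\mathcal C}\log^+\frac{e^{-L}}{|Q(x/\rho^k)|},$$
where $\mathcal C$ runs over the chains in $\{k:|k|\le n,\ \rho^k\le T\}$. For $L\ge L_0$,
$$\PP_T(R_L>2n/L)\le Ce^{-cn^{1/3}},\qquad\int R_L\,d\PP_T\le Cn/L .$$
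The constants $L_0,c,C$ depend only on $Q$, $d$ and $\kappa$.
\end{lemma}

\begin{proof}
Suppose that $Q$ has $p+1$ terms. The Tur\'an--Nazarov inequality \cite{Na} states that $\sup_I|Q|\le(A|I|/|E|)^p\sup_E|Q|$ for every interval $I$ and every set $E\subset I$ of positive measure, with $A$ absolute. Also $\sup_I|Q|\ge c$ on all unit intervals, since the exponentials are linearly independent on $[0,1]$ and translation changes only the phases of the coefficients. Consequently $\{|Q|\le\eta\}$ fills a proportion at most $C\eta^c$ of every interval of length at least $1$.

Fix an integer $v\ge1$. Let $1\le t_1<\dots<t_m\le T$ satisfy $t_{i+1}\ge e^{v+1}t_i$, and put $t_0=e^{-v-1}t_1$. Let $\mathcal P_i$ be the dyadic partition of $[0,T]$ whose cells have length in $[t_i,2t_i)$. Let $A_i$ be the union of the cells of $\mathcal P_{i-1}$ which meet $\{|Q(x/t_i)|<e^{-v}\}$. As $Q$ is Lipschitz, $|Q(x/t_i)|\le Ce^{-v}$ on $A_i$. So $A_i$ fills a proportion at most $Ce^{-cv}$ of each cell of $\mathcal P_i$. The sets $A_{i+1},\dots,A_m$ are unions of such cells. Therefore
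$$\PP_T\big(|Q(x/t_i)|<e^{-v}\text{ for all }i\big)\le(Ce^{-cv})^m .$$

Let $N_v(x)$ be the largest number of points with $|Q(x/\rho^k)|<e^{-v}$ in one of our chains. If $N_v>n/v^2$, keep every $J$th such point, where $J=\lceil(v+1)/\kappa\rceil$. This leaves at least $m=\lceil n/(v^2J)\rceil$ points. By \eqref{count}, for large $v$,
$$\PP_T(N_v>n/v^2)\le\big(Cv^{3d}e^{-cv}\big)^m\le e^{-c'vm}\le e^{-c''(v+n^{1/3})}.$$
The last step uses $vm\ge\max(v,cn/v^2)$. Both assertions now follow from $R_L\le\sum_{v\ge L}N_v$ and $N_v\le n+1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $f_j=g_j|Q_j|$ with $|Q_j|\le1$, and put $Q=\prod Q_j$. The functions $f_j^L=g_j\max(|Q_j|,e^{-L})$ satisfy the hypothesis of Proposition~\ref{positive}. We mark the corresponding quantities with a superscript $L$. If the sites visited by $w$ lie in the range of Lemma~\ref{zeros}, then
\begin{equation}\label{trunc}
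e^{-R_L}f_w^L\le f_w\le f_w^L .
\end{equation}
First take $n=|k|$ and let $T\to\infty$. The averages of $\log Z_k$ over $[0,T]$ stay within $C|k|/L$ of those of $\log Z_k^L$. As $L$ is arbitrary, $\MM\log Z_k$ exists, and $0\le\LL^L-\LL\le C/L$.

Next apply Lemma~\ref{zeros} with $\rho_*T$ in place of $T$ and $n=\lceil\kappa^{-1}\log(\rho_*T)\rceil$. By \eqref{trunc},
$$0\le\log S_T^L-\log S_T\le CL^{-1}\log T$$
outside a set of $\PP_T$-measure $C\exp(-c(\log T)^{1/3})$. Take $L$ large and use Proposition~\ref{positive}. This proves the deviation estimates of Theorem A with $S_T$ in place of $F$.

By \eqref{stop} and continuity at $0$, we have $F=\lim_TS_T\ge0$. Choose $a_0\in(0,1]$ with $|F-1|\le\frac12$ on $[0,a_0]$. Then $\frac12S_{T/a_0}\le F\le\frac32S_{T/a_0}$ on $[0,T]$, so the estimates pass to $F$. Finally, fix $R>0$ and take $T=R\beta^n$. The exceptional probabilities are summable in $n$. The Borel--Cantelli lemma gives \eqref{conj} for a.e.\ $x\in[0,R]$.
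\end{proof}

\begin{remark}
When zeros are allowed, the exceptional sets need not be negligible. The function $\prod_{i\ge1}\cos^2(x/3^i)$ is at most $3^{-m^2}$ within distance $1$ of every odd multiple of $3^m\pi/2$. These points fill a proportion of order $3^{-m}$ of $[0,T]$. Take for $m$ a large multiple of $\sqrt{\log T}$.
\end{remark}

\subsection{Asymptotic behavior: complex determining functions}\label{s:complex}

Assume the hypotheses of Theorem B. Almost surely the $f_j$ are Lipschitz, so Proposition~\ref{exist} applies. They also have no zeros. Indeed $f_j(0)\ne0$, and on $[\eta,1-\eta]$ the variables $f_j(y)$ have uniformly bounded densities on $\CC$. A zero in this interval, together with a Lipschitz constant at most $L$, forces $|f_j|\le L/N$ at one of $N$ grid points. This has probability $O(1/N)$, and $N$ is arbitrary.

We are thus in the setting of Section~\ref{s:stat}, with $\nu=1$ and $\omega_1=2\pi$. The group $\XX$ does not depend on the $f_j$.

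\begin{lemma}\label{gauss}
Almost surely, the $f_j$ satisfy {\rm(N)} and have the following property. For large $n$ and $T=e^n$, outside a set of $\PP_T$-measure $\exp(-\frac12\log^2n)$,
\begin{equation}\label{NF}
|F(x/\rho^c)|\ge e^{-\log^3n}\,|Z_a(x/\rho^c)|\,|F(x/\rho^{c+a})|
\end{equation}
for all $a,c\in\NN^d$ with $\rho^{c+a}\le n^2T$.
\end{lemma}

\begin{proof}
Put $\delta=\exp(-\log^2n)$ and $y_k=x/\rho^k\bmod1$, and let $\|\cdot\|$ denote the distance to $\ZZ$. Call $x$ \emph{separated} if $\|y_k\|\ge2\delta$ and $\|y_k-y_{k'}\|\ge\delta$ whenever $\rho^k\le n^2T$ and $k'\in\NN^d\setminus\{k\}$. If $\rho^{k'}\ge T/\delta$, the second condition follows from the first. In the remaining cases $|k|,|k'|\le Cn$, and (D1) gives $T|\rho^{-k}-\rho^{-k'}|\ge n^{-C}$. Since $\PP_T(\|\xi x\|<\delta)\le C\delta(1+1/(T|\xi|))$, the point $x$ is separated outside a set of measure $n^C\delta$.

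Fix a separated $x$, and $a\ne0$ and $c$ with $\rho^{c+a}\le n^2T$. Let $\phi$ be a smooth periodic bump function which equals $1$ at $y_{c+a}$ and vanishes at distance $\delta$ or more from it. Then $\phi$ vanishes at $0$ and at all the other $y_k$. We can arrange that
$$V:=t^{-1}\Big(\sum_{m\ne0}|m|^{2\alpha}|\widehat\phi(m)|^2\Big)^{1/2}\le C\delta^{-\alpha}.$$
As $\phi(0)=0$, we have $\phi(y)=\sum_{m\ne0}\widehat\phi(m)(e^{2\pi imy}-1)$. Split off the component of $(\gamma_{j,m})_m$ in the direction $(|m|^\alpha\widehat\phi(m))_m$. This gives
$$f_j=\widetilde f_j+\zeta_j\phi/V,$$
where $\zeta_1,\dots,\zeta_d$ are independent standard complex Gaussian variables, independent of the $\widetilde f_j$.

The $\zeta_j$ affect only the steps which arrive at the site $c+a$, and a path contains at most one such step. By Proposition~\ref{exist},
$$F(x/\rho^c)=U+V^{-1}F(x/\rho^{c+a})\sum_{j:\,a_j>0}\zeta_jZ_{a-e_j}(x/\rho^c),$$
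where $U$, $F(x/\rho^{c+a})$ and the $Z_{a-e_j}(x/\rho^c)$ depend only on $\widetilde f_1,\dots,\widetilde f_d$. A complex Gaussian variable of variance $v^2$ falls in a given disc of radius $\delta v$ with probability at most $\delta^2$. So, except with probability $\delta^2$,
\begin{equation}\label{anti}
|F(x/\rho^c)|\ge\delta V^{-1}\,|F(x/\rho^{c+a})|\max_{j:\,a_j>0}|Z_{a-e_j}(x/\rho^c)| .
\end{equation}
There are at most $n^C$ pairs $(a,c)$. So the probability, over $x$ and the $f_j$ jointly, that \eqref{anti} fails for some pair is at most $n^C\delta$. Apply Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma. Almost surely, for all large $n$, the set of exceptional $x$ has measure at most $\delta^{1/2}$. Since $|Z_a|\le e^B\max_j|Z_{a-e_j}|$ and $\delta V^{-1}e^{-B}\ge e^{-\log^3n}$ for large $n$, we obtain \eqref{NF}. The case $a=0$ is trivial.

The proof of (N) is the same, with $Z_{a+b}\circ\tau^c$ and $Z_b\circ\tau^{c+a}$ in place of the two values of $F$. Only the sites $|k|\le n$ occur. On $\XX$ the variables $y_k$ and $y_k-y_{k'}$ are uniform on the circle, because the $\rho^k$ are distinct. So separation again fails with probability at most $n^C\delta$.
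\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $(f_j)$ as in Lemma~\ref{gauss}, and define $\LL$ by \eqref{L2}. By Theorem~\ref{upper} and \eqref{up}, $|F|\le T^{\LL+\e}$ outside negligible sets.

For the lower bound, let $T=e^n$ and let $x$ satisfy \eqref{NF}. Apply \eqref{NF} either to $k$ or to its $d$ coordinate segments, whichever gives more. This yields
\begin{equation}\label{step}
\log|F(x/\rho^c)|\ge Y_k(x/\rho^c)+\log|F(x/\rho^{c+k})|-d\log^3n
\end{equation}
whenever $\rho^{c+k}\le n^2T$. Choose $a$ with $\lambda(a)\ge(\LL-\e)\ell(a)$. Let $q$ be the power of $2$ in $[\log^4n,2\log^4n)$. Put $\beta_0=\rho^{qa}$, and let $m$ be the largest integer with $\beta_0^m\le T$.

Use \eqref{step} $m$ times with $k=qa$. Use it once more with a multiple of $e_1$, of size $O(q)$, which leads to a site $c$ with $nT\le\rho^c\le n^2T$. There $|F(x/\rho^c)|\ge\frac12$ for large $n$. Since $m\log^3n=o(n)$, we get
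$$\log|F(x)|\ge\sum_{i<m}Y_{qa}(x/\beta_0^i)-o(n).$$

As a function of its $O(q^d)$ angles, $Y_{qa}$ is bounded by $Cq$ and has Lipschitz constant at most $e^{Cq}$. A Fej\'er mean of degree $e^{C'q}$ approximates it within $1$. Subtracting the mean value, we obtain a real trigonometric polynomial $p$ with $\MM p=0$ and $Y_{qa}\ge p+\MM Y_{qa}-2$. By (D2), Lemma~\ref{lac} applies to $p$ with $E=q^C$. Also $\MM Y_{qa}=q(\lambda(a)+o(1))$ by Lemma~\ref{king}. Hence
$$\log|F(x)|\ge(\LL-2\e-o(1))\,n$$
outside a set of $\PP_T$-measure $\exp(-\frac12\log^2n)+\exp(-\sqrt n)$.

For general $T$, apply this with $n=\lceil\log T\rceil$. The exceptional probabilities are summable along every geometric sequence of values of $T$. We conclude as in the proof of Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\widetilde Z_k=(\rho^k)^{-s}Z_k$ be the partition functions of the system $(\rho_j^{-s}f_j)$, and put
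$$b_r=e^{-2\e r}\sum_{|a|\le r}|\widetilde Z_a|^2 .$$
A path visits each site at most once, so $b_r$ has type $(C(r+1)^d,3)$. By hypothesis $\MM b_r\le Ce^{-2\e r}$. Also $b_r\ge1$ wherever $\max_{|a|\le r}|\widetilde Z_a|>e^{\e r}$. Corollary~\ref{transfer} and \eqref{up} give the first assertion.

The function $\widehat\mu(x)=\int e^{-ixy}d\mu(y)$ solves \eqref{eq} with $\rho_j=1/r_j$ and $f_j(y)=p_je^{-ia_j\rho_jy}$. Here $f_w(x)=p_we^{-ix\psi_w(0)}$, where $p_w=\prod p_{w_i}$ and $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. Words with the same endpoint have the same contraction ratio, so their frequencies $\psi_w(0)$ are distinct. By Parseval's identity,
$$\sum_k(\rho^k)^{-2s}\,\MM|Z_k|^2=\sum_{n\ge0}\Big(\sum_jp_j^2r_j^{2s}\Big)^n .$$
This is finite for $s>-\Delta/2$.
\end{proof}

\begin{example}
Consider the six maps $y\mapsto(y+a)/\rho$, with $\rho\in\{2,3\}$ and $a\in\{0,\pm2\}$. Give weight $\frac14$ to those with $a=0$ and weight $\frac18$ to the others. The self-similar measure satisfies
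$$\widehat\mu(x)=\tfrac12\cos^2(x/2)\,\widehat\mu(x/2)+\tfrac12\cos^2(x/3)\,\widehat\mu(x/3).$$
By Theorem A, $\widehat\mu(\beta^nx)=\beta^{n\LL+o(n)}$ for almost every $x>0$, with one exponent $\LL$ for all $\beta>1$.
\end{example}

\begin{example}\label{ex:beta}
Let $\rho_1,\rho_2>1$ be algebraically independent, let $c>0$, and let $\|x\|$ be the distance from $x$ to $\ZZ$. Consider
$$F(x)=(1-2\|x\|)\,F(x/\rho_1)+2c\|x\|\,F(x/\rho_2).$$
The determining functions are admissible, because $\|x\|/|\sin\pi x|$ and $(1-2\|x\|)/|\cos\pi x|$ extend to positive continuous periodic functions. Under the mean $\MM$, the variables $2\|x/\rho^k\|$ are independent and uniform on $[0,1]$. Thus $c^{-k_2}Z_k$ is the transition probability of the random walk in a Beta$(1,1)$ environment. Its quenched rate function in the direction $(\xi_1,\xi_2)$, $\xi_1+\xi_2=1$, is $1-2\sqrt{\xi_1\xi_2}$; see \cite{BC,BRS}. By Kingman's theorem,
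$$\sup_{q\ge1}q^{-1}\MM\log Z_{qk}=k_2\log c-(\sqrt{k_1}-\sqrt{k_2})^2 .$$
Formula \eqref{L} now shows that $\LL$ is the larger root $s$ of
$$(1+s\log\rho_1)(1-\log c+s\log\rho_2)=1 .$$
\end{example}

\end{document}
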